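\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amsthm,amssymb,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Existence of a percolation threshold for the Continuum Random Cluster Model with $q$ slightly above one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuum random cluster model reweights a Poisson Boolean model of activity $z$ by a factor $q$ per connected component. It percolates for large $z$ and not for small $z$, and Houdebert asked whether the two regimes meet at a single point. We prove that they do for $1\le q\le q_0$, for some $q_0>1$, in every dimension $d\ge2$ and for every law of radii with compact support in $(0,\infty)$. The threshold is the same for all stationary Gibbs measures. It is obtained from stochastic monotonicity in $z$, which holds although the FKG lattice condition fails. The proof combines a recursively defined attractive dynamics, a local modification of pivotal configurations and an entropy argument.
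\end{abstract}

\section{Introduction}
In a bounded window, the Continuum Random Cluster Model (CRCM) is the Poisson Boolean model of activity $z$ and law of radii $Q$ reweighted by $q^{N_{cc}}$, where $N_{cc}$ counts the connected components. Its infinite-volume version was constructed in \cite{DH15}. We show here that, for an interval of values of $q$, it has exactly one percolation transition.

On a lattice, the random cluster model with $q\ge1$ satisfies the FKG lattice condition. It is therefore stochastically increasing in its edge parameter and has a critical point, see \cite{Gri}. The continuum model was used in \cite{CCK,GH} as a graphical representation of the Widom-Rowlinson and continuum Potts models. Houdebert \cite{Hou} proved, for very general radii, that there are $0<z_0\le z_1<\infty$ such that no CRCM percolates below $z_0$ and all of them percolate above $z_1$. He left open whether one can take $z_0=z_1$. The same question is raised for continuum Potts models in \cite{GLL}, where the difficulty is attributed to the lack of stochastic monotonicity. A sharp threshold is known for the area-interaction process \cite{DH21}, which does satisfy the lattice condition. For the CRCM we know of no published answer for any $q\ne1$.

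The obstacle is visible on the Papangelou intensity $zq^{1-k}$, where $k$ is the number of components met by the new ball. For $q>1$, adding a ball raises this intensity far away, by merging components, and can lower it nearby. Such a competition can really produce several transitions, as shown on certain graphs in \cite{BHW}. Monotonicity has been proved on some specially designed lattices in \cite{Hag}. Taking $q$ close to $1$ does not remove the obstacle. Comparison with Poisson processes only confines the transitions to a window of width $O(q-1)$. Moreover the interaction is not weak in the sense of Dobrushin, since one ball can change the intensity in an arbitrarily large volume.

The aim of this work is to prove stochastic monotonicity nevertheless. As in Holley's argument \cite{Hol74}, we look for an attractive dynamics which preserves the model, but we allow jumps between configurations that are not comparable. We first build block updates which preserve the CRCM and are attractive up to a small error. This error is dominated by the positive effect of finitely many products of the same updates. Mixing in these products creates new errors, which are corrected in the same way, and so on. The corrections form a subcritical branching process, and the resulting kernel is exactly attractive.

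The geometry of $\R^d$ enters through a local modification in the spirit of Aizenman and Grimmett \cite{AG}, see \cite{FPR} for the continuum. Such modifications are delicate \cite{BBR}, and ours is proved in full. Subcritical recursions of local resamplings appear, for another purpose, in perfect simulation \cite{AJ}. To reach all stationary Gibbs measures we adapt the free energy method of \cite{Hol71} and the usual convexity argument for the pressure \cite{Gri}.

Section \ref{s.not} defines the model and Section \ref{s.res} states the results. In Section \ref{s.dom} the threshold is deduced from monotonicity. The attractive dynamics is built in Section \ref{s.dyn} and used in Section \ref{s.mono} to prove monotonicity. Section \ref{s.annex} contains the local modification.

\section{Notations and definitions}\label{s.not}
\subsection{State space and reference measure}
Let $d\ge2$ and let $Q$ be a probability measure satisfying
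\begin{enumerate}
\item[(C)] the support of $Q$ is a compact subset of $(0,\infty)$.
\end{enumerate}
This includes deterministic radii. By scaling we assume that the minimum of the support is $1/2$, and we call $R_1$ its maximum. A point $(x,R)$ of $\R^d\times\operatorname{supp}Q$ is identified with the closed ball of centre $x$ and radius $R$. A configuration $\omega$ is a locally finite counting measure on this space. We write $0$ for the empty configuration, $\#\omega$ for the number of balls and $\omega+w$ for $\omega+\delta_w$. The restriction of $\omega$ to a set $E$ is $\omega_E$; if $E\subseteq\R^d$ it consists of the balls centred in $E$. The Poisson process of intensity $z\,dx\,Q(dR)$ has law $\pi^z$, and $\pi^z_E$ is its restriction. We also use $\pi^z_E$ for the kernel which resamples $\omega_E$ according to this law.

A function $F$ is \emph{local} if it depends only on $\omega_\Lambda$ for some bounded $\Lambda$. It is \emph{increasing} if
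\[
D_wF(\omega):=F(\omega+w)-F(\omega)\ge0\quad\text{for all $\omega$ and $w$.}
\]

\subsection{Interaction}
Two balls are adjacent when they intersect, and $N_{cc}(\omega)$ is the number of components of a finite configuration for this relation. For bounded $\Lambda\subseteq\R^d$ let
\[
N^\Lambda_{cc}(\omega)=\lim_{n\to\infty}\big(N_{cc}(\omega_{[-n,n]^d})-N_{cc}(\omega_{[-n,n]^d\setminus\Lambda})\big).
\]
The sequence is eventually constant. Balls in distinct components are disjoint, so by (C) the function $N^\Lambda_{cc}$ is bounded. For the same reason, the number $k(w,\omega)$ of components of $\omega$ met by a ball $w$ is at most a constant $k_*=k_*(d,Q)$.

\subsection{Continuum Random Cluster Model}
For a configuration $\eta$ outside $\Lambda$ set
\[
\mu^{z,\eta}_\Lambda(d\xi)=\frac{q^{N^\Lambda_{cc}(\eta+\xi)}}{Z_\Lambda(z,\eta)}\,\pi^z_\Lambda(d\xi),
\]
where $Z_\Lambda(z,\eta)$ is the normalizing constant. The Gibbs kernel $K^z_\Lambda$ keeps $\eta=\omega_{\Lambda^c}$ and resamples $\omega_\Lambda$ according to $\mu^{z,\eta}_\Lambda$. It satisfies $K^z_\Delta K^z_\Lambda=K^z_\Delta$ for $\Lambda\subseteq\Delta$.

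\begin{definition}
A CRCM$(z,Q,q)$ is a stationary probability measure $P$ such that $PK^z_\Lambda=P$ for every bounded Borel set $\Lambda$.
\end{definition}
Under (C) such measures exist for all $z$ and $q$, see \cite{DH15}.

\section{Results}\label{s.res}
\subsection{Percolation threshold}
Let Perc be the event that there is an unbounded component. Let $z^*\in(0,\infty)$ be the critical activity of the Poisson Boolean model with law of radii $Q$, see \cite{MR}.

\begin{theorem}\label{t.threshold}
Under (C) there is $q_0=q_0(d,Q)>1$ such that, for each $q\in[1,q_0]$, there is $z_c\in(0,\infty)$ with the following properties:
\begin{itemize}
\item if $z<z_c$, then $P(\mathrm{Perc})=0$ for every CRCM$(z,Q,q)$ $P$;
\item if $z>z_c$, then $P(\mathrm{Perc})=1$ for every CRCM$(z,Q,q)$ $P$.
\end{itemize}
\end{theorem}

\subsection{Monotonicity and uniqueness}
We write $P\preceq P'$ if $P(g)\le P'(g)$ for every bounded local increasing function $g$.

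\begin{theorem}\label{t.mono}
Assume (C) and let $I\subset(0,\infty)$ be a compact interval. There is $q_1=q_1(d,Q,I)>1$ such that, for each $q\in[1,q_1]$,
\begin{itemize}
\item if $z<z'$ belong to $I$, then $P\preceq P'$ for every CRCM$(z,Q,q)$ $P$ and every CRCM$(z',Q,q)$ $P'$;
\item the CRCM$(z,Q,q)$ is unique for all but countably many $z\in I$.
\end{itemize}
\end{theorem}

\begin{remark}
The value of $q_0$ given by the proof is very close to $1$. The theorems do not reach the integers $q\ge2$, which correspond to the Widom-Rowlinson model. They do not cover $q<1$ either, where the long-range part of the interaction changes sign; see \cite{BFO} for that regime on the lattice. We make no claim on the rate of decay of connectivities below $z_c$.
\end{remark}

\section{Stochastic domination}\label{s.dom}
By \cite[Theorem 1.1]{GK}, a point process in a bounded window is dominated by a second one when their Papangelou intensities satisfy $\lambda(w,\omega)\le\lambda'(w,\omega')$ for all $\omega\le\omega'$. The intensity of $\mu^{z,\eta}_\Lambda$ is $zq^{1-k(w,\eta+\xi)}$. Hence, for $q\ge1$, every CRCM$(z,Q,q)$ satisfies
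\begin{equation}\label{e.GK}
\pi^{zq^{1-k_*}}\preceq P\preceq\pi^{zq}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.threshold} from Theorem \ref{t.mono}]
The event Perc is an increasing union of decreasing intersections of local increasing events, so its probability is monotone for $\preceq$. Take $I=[z^*/2,2^{k_*}z^*]$ and $q_0=\min(2,q_1)$. Let $z_c$ be the infimum of the activities at which some CRCM gives positive probability to Perc. By \eqref{e.GK}, $z^*/q\le z_c\le q^{k_*-1}z^*$, and every CRCM with activity to the right of $I$ percolates.

Let $z'\in I$ with $z'>z_c$. There are $z\in[z_c,z')$ and a CRCM$(z,Q,q)$ $P$ with $P(\mathrm{Perc})>0$. Since Perc is invariant under translations and under finite changes, $P(\,\cdot\,|\,\mathrm{Perc})$ is again a CRCM$(z,Q,q)$. By Theorem \ref{t.mono} it is dominated by every CRCM$(z',Q,q)$, which therefore percolates almost surely.
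\end{proof}

We shall often use the Harris inequality: square integrable increasing functions of a Poisson process have non-negative covariance \cite[Theorem 20.4]{LP}. For such functions, both terms on the right of
\begin{equation}\label{e.total}
\Cov(f,g)=\pi\big[\Cov(f,g\,|\,\xi_E)\big]+\Cov\big(\pi(f|\xi_E),\pi(g|\xi_E)\big)
\end{equation}
are thus non-negative. We also record the identity
\begin{equation}\label{e.empty}
\Cov(\1_{\xi\ne0},f)=\pi(\xi=0)\,\big(\pi f-f(0)\big).
\end{equation}

\section{Construction of an attractive dynamics}\label{s.dyn}
From now on $z\in I$ and $q=1+\eps$ with $0\le\eps\le1$. The superscript $z$ is usually dropped. The letter $C$ denotes constants depending only on $d$, $Q$ and $I$. We shall choose first a small $\kappa\in(0,1)$, and then an upper bound for $\eps$, both depending only on $d$, $Q$ and $I$.

An operator is \emph{attractive} if it maps bounded increasing functions to increasing functions. An inequality $U\le U'$ between kernels is an inequality between measures.

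\subsection{Cells and elementary updates}
Two lengths $L\ge10R_1+10$ and $\delta\le1/100$, depending only on $d$ and $Q$, are fixed in Section \ref{s.annex}. Cut $\R^d$ into a grid of half-open cubes of diameter $\delta$, called \emph{tiles}. A \emph{box} is a cube made of tiles. Cut $\operatorname{supp}Q$ into finitely many sets of positive mass and diameter at most $\delta$, for instance the Voronoi regions of a finite $\delta/2$-net. A \emph{cell} is the product of a tile and one of these sets. Two cells are \emph{close} if their tiles are within distance $2R_1$. They are \emph{neighbours} if their tiles coincide or share a face. Balls lying in the same cell, or in neighbouring cells, always intersect.

The graph $G(\omega)$ has all the cells as vertices. Two distinct cells $b,c$ are joined when a ball of $\omega_b$ meets a ball of $\omega_c$.

A \emph{letter} is an ordered pair $j=(b,c)$ of close cells. Its \emph{block} $\Lambda_j$ is the smallest box of side at least $10L$ concentric with the tile of $c$. We define a Markov kernel $S_j$ as follows.
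\begin{itemize}
\item If $b=c$, it empties $c$.
\item If $b\ne c$, it draws $\zeta$ with law $\pi_c$. It replaces $\omega_c$ by $\zeta$ if a ball of $\zeta$ meets a ball of $\omega_b$, and by $0$ otherwise.
\end{itemize}
The output is increasing in $(\omega,\zeta)$. So $S_j$ is attractive, and $S^z_jF$ is non-decreasing in $z$ when $F$ is increasing. Moreover
\begin{equation}\label{e.S}
S_j\le C\pi_c .
\end{equation}
The kernel $S_j$ does not preserve the CRCM. To repair this, write $K_j=K_{\Lambda_j}$ and set
\[
T_j=K_j-\kappa K_jS_j,\qquad M_j=T_j+\kappa S_j .
\]
The density of $\mu^\eta_{\Lambda_j}$ with respect to $\pi_{\Lambda_j}$ is $1+O(\eps)$, uniformly in $\eta$, and we take $\eps$ so small that it lies in $[1/2,2]$. Then \eqref{e.S} gives $K_jS_j\le CK_j$. For small $\kappa$ we obtain
\begin{equation}\label{e.M}
M_j\ge T_j\ge\tfrac12K_j,\qquad\text{and}\qquad \nu K_j=\nu\ \Longrightarrow\ \nu M_j=\nu .
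\end{equation}
In particular $M_j$ is a Markov kernel. For a word $u=j_1\dots j_k$ we put $M_u=M_{j_1}\cdots M_{j_k}$, and likewise for other families indexed by letters. The updates are performed from left to right. The rest of the section proves the following statement.

\begin{proposition}\label{p.dyn}
If $\eps$ is small enough, there are random finite words $U_j$, whose laws do not depend on $z\in I$, with the following properties.
\begin{enumerate}
\item $U_j=j$ with probability at least $1/2$. For $k\ge1$, the probability that $U_j$ has a letter whose block is at distance more than $Ck$ from $\Lambda_j$ is at most $2^{-k}$.
\item The kernel $\Gamma^z_j=\mathbb E\,M^z_{U_j}$ is attractive.
\item For bounded increasing $F$, the function $\Gamma^z_jF$ is non-decreasing in $z\in I$.
\end{enumerate}
\end{proposition}
By \eqref{e.M}, the kernel $\Gamma^z_j$ preserves every CRCM$(z,Q,q)$.

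\subsection{Bound for the covariance with a connection event}
Fix $j=(b,c)$. Write $\Lambda=\Lambda_j$, $S=S_j$, $O=b\cup c$ and $\pi=\pi_\Lambda$. Covariances are taken under $\pi$ unless indicated otherwise. A \emph{connection event} is a set of configurations in $\Lambda$ of the form
\[
A=\{\xi:\ a\text{ and }a'\text{ are connected in }G(\eta+\xi)\cup H\}.
\]
Here $\eta$ is a configuration outside $\Lambda$, the cells $a,a'$ are outside $\Lambda$, and $H$ is a finite set of additional edges between cells outside $\Lambda$. The next lemma is proved in Section \ref{s.annex}.

\begin{lemma}\label{l.modif}
Let $A$ be a connection event. Suppose that $\xi_{O^c}\notin A$ and that $\xi_{O^c}+\zeta\in A$ for some configuration $\zeta$ in $O$. For each $v\in\{b,c\}$ there are disjoint sets $J,J'$ of cells of $\Lambda$, not containing $v$, with the following property. If $\xi'$ agrees with $\xi$ on $J$, occupies every cell of $J'$ and is empty outside $J\cup J'\cup\{v\}$, then $\xi'\in A$ if and only if $\xi'_v\ne0$.
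\end{lemma}

\begin{lemma}\label{l.cov}
For every connection event $A$ and every bounded increasing function $f$ of the configuration in $\Lambda$,
\[
\Cov(\1_A,Sf)\le C\Cov(\1_A,f).
\]
\end{lemma}

\begin{proof}
We decompose the left-hand side by \eqref{e.total} with $E=O^c$. The function $\pi_OSf$ is obtained by integrating $\xi_O$ against a measure which does not depend on $\xi_{O^c}$ and is at most $C\pi_O$. So $C\pi_Of-\pi_OSf$ is increasing, and
\[
\Cov(\pi_O\1_A,\pi_OSf)\le C\Cov(\pi_O\1_A,\pi_Of)\le C\Cov(\1_A,f).
\]

The conditional covariance vanishes outside the event $B=\{\xi_{O^c}\notin A,\ \pi_O\1_A>0\}$, which depends only on $\xi_{O^c}$. Put $\nabla_vf(\xi)=f(\xi)-f(\xi_{v^c})$. Since $Sf(\xi)\ge f(\xi_{O^c})$,
\begin{align*}
\Cov(\1_A,Sf\,|\,\xi_{O^c})&\le\pi_OSf-f(\xi_{O^c})\\
&\le C\big(\pi_Of-f(\xi_{O^c})\big)\le C\pi_O(\nabla_bf+\nabla_cf).
\end{align*}
For the last step write $f(\xi)-f(\xi_{O^c})=\nabla_cf(\xi)+\nabla_bf(\xi_{c^c})$ and use $\pi(\xi_c=0)\ge1/C$. It remains to prove $\pi(\1_B\nabla_vf)\le C\Cov(\1_A,f)$ for $v\in\{b,c\}$.

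Let $\mathrm{Piv}_v$ be the event that $\xi_{v^c}\notin A$ and $\xi_{v^c}+\zeta\in A$ for $\pi_v$-almost every $\zeta\ne0$. Let $J$ be a set of cells of $\Lambda$ not containing $v$. Up to a null set,
\[
\pi(A\,|\,\xi_J,\xi_v)-\pi(\mathrm{Piv}_v\,|\,\xi_J)\1_{\xi_v\ne0}=\pi(A\setminus\mathrm{Piv}_v\,|\,\xi_J,\xi_v),
\]
and the right-hand side is increasing in $\xi_v$. Apply \eqref{e.total} first to $\xi_J$ and then, conditionally on $\xi_J$, to $\xi_v$. With \eqref{e.empty} this gives
\[
\Cov(\1_A,f)\ge\pi(\xi_v=0)\;\pi\big[\pi(\mathrm{Piv}_v\,|\,\xi_J)\,\nabla_vf\big].
\]
Any prescribed pattern of empty and occupied cells in $\Lambda$ has probability at least $1/C$. Lemma \ref{l.modif} therefore gives $\1_B\le C\sum_J\pi(\mathrm{Piv}_v|\xi_J)$. The number of sets $J$ is a constant, and summing over them ends the proof.
\end{proof}

\subsection{Bound for the defect of attractivity}
Let $F$ be bounded and increasing, let $\omega$ be a configuration and let $w$ be a ball lying in a cell $a$ outside $\Lambda$. Set
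\[
\eta=\omega_{\Lambda^c},\qquad f(\xi)=F(\eta+\xi)-F(\eta)\ge0 .
\]
The ball $w$ acts on the law inside $\Lambda$ in two ways.

First, it creates edges $e_1,\dots,e_k$ of $G(\eta+w)$ which are not in $G(\eta)$. We list them in a fixed order. Let $H_i=\{e_1,\dots,e_i\}$ and let $A_i$ be the event that the ends of $e_i$ are connected in $G(\eta+\xi)\cup H_{i-1}$. Let $\cA$ be the list of those $A_i$ which are non-empty and do not contain the configuration $0$. The other $A_i$ have a constant indicator.

Second, it may create an edge from $a$ to a cell $v$ of $\Lambda$. This happens on the event
\[
E_v=\{\text{a ball of $\xi_v$ meets $w$, and no ball of $\xi_v$ meets a ball of $\eta_a$}\}.
\]
We define a gain and a loss, both non-negative and depending on $(\omega,w)$, by
\begin{align*}
\cG_j(F)&=\sum_{A\in\cA}\Cov(\1_A,f),\\
\cL_j(F)&=\eps\sum_{A\in\cA}\pi(A)\,\pi f+\sum_v\big(\pi(E_v)\,\pi f+\pi(\1_{E_v}f)\big).
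\end{align*}
Both are set to $0$ when $w$ is centred in $\Lambda$.

\begin{lemma}\label{l.defect}
If $\kappa$ and $\eps$ are small enough, then for all bounded increasing $F$ and all $\omega,w$,
\begin{equation}\label{e.defect}
D_wM_jF(\omega)\ge\kappa D_wS_jF(\omega)+\frac\eps4\,\cG_j(F)-C\eps\,\cL_j(F).
\end{equation}
Moreover $M^z_jF$ is non-decreasing in $z\in I$.
\end{lemma}

\begin{proof}
The function $T_jF$ does not depend on $\omega_\Lambda$, so for \eqref{e.defect} we may assume that $w$ is centred outside $\Lambda$. Put $g=f-\kappa Sf$ and $h=f+Sf$. Then $|g|\le h$ and $\pi h\le C\pi f$. The kernel $T_j$ is positive with constant mass, and $F(\eta+w+\cdot)\ge F(\eta+\cdot)$. Hence
\begin{equation}\label{e.DT}
D_wT_jF(\omega)\ge\mu_\Lambda^{\eta+w}g-\mu^\eta_\Lambda g .
\end{equation}

We interpolate between these two measures. Let $n(\xi)$ be the number of occupied cells of $\Lambda$. Add to $G(\eta)\cup H_i$, one by one, the edges of $G(\eta+\xi)$ having an end in $\Lambda$. Let $r_i(\xi)$ be the number of them which merge two components; it does not depend on the order. Let $\mu_i$ be the probability measure proportional to $q^{n-r_i}\pi$. Its density is $1+O(\eps)$, and $\mu_0=\mu^\eta_\Lambda$. Adding $e_i$ either first or last shows that $r_i-r_{i-1}+\1_{A_i}$ does not depend on $\xi$. Thus $\mu_i$ is proportional to $(1+\eps\1_{A_i})\mu_{i-1}$, and
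\[
\mu_ig-\mu_{i-1}g=\frac{\eps}{1+\eps\mu_{i-1}(A_i)}\Cov_{\mu_{i-1}}(\1_{A_i},g).
\]
This vanishes unless $A=A_i$ is in $\cA$. For small $\kappa$, Lemma \ref{l.cov} gives
\[
\Cov(\1_A,g)\ge\tfrac34\Cov(\1_A,f),\qquad \pi(\1_Ah)\le C\Cov(\1_A,f)+C\pi(A)\,\pi f .
\]
Replacing $\pi$ by $\mu_{i-1}$ changes $\Cov(\1_A,g)$ by at most $C\eps(\pi(\1_Ah)+\pi(A)\pi h)$. So for small $\eps$,
\begin{equation}\label{e.far}
\mu_ig-\mu_{i-1}g\ge\frac\eps4\Cov(\1_A,f)-C\eps^2\pi(A)\,\pi f .
\end{equation}
Finally $\mu^{\eta+w}_\Lambda$ is proportional to $\Theta\mu_k$, where $\Theta=1$ outside $\bigcup_vE_v$ and $|\Theta-1|\le C\eps$. Therefore
\begin{equation}\label{e.near}
|\mu^{\eta+w}_\Lambda g-\mu_kg|\le C\eps\sum_v\big(\pi(\1_{E_v}h)+\pi(E_v)\,\pi h\big).
\end{equation}
If $E_v$ is not empty, then $v$ is close to a cell outside $\Lambda$, so $v\ne c$. By \eqref{e.S} we then have $\pi(\1_{E_v}h)\le C\pi(\1_{E_v}f)$. Now \eqref{e.defect} follows from \eqref{e.DT}, \eqref{e.far} and \eqref{e.near}.

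For the last assertion it is enough to show that $\mu^zf-\kappa\mu^zS^zf$ is non-decreasing in $z$, where $\mu^z=\mu^{z,\eta}_\Lambda$. Let $N=\#\xi$. Since $N-\1_{\xi\ne0}$ is increasing, \eqref{e.empty} gives $\Cov(N,f)\ge\pi f/C$. Hence $\pi((1+N)f)\le C\Cov(N,f)$, and for small $\eps$,
\[
z\partial_z\mu^zf=\Cov_{\mu^z}(N,f)\ge\Cov(N,f)-C\eps\,\pi((1+N)f)\ge\tfrac12\Cov(N,f).
\]
The quantity $z\partial_z(\mu^zS^zf)$ is the covariance, under $\mu^z\otimes\pi_c$, of $\#\xi+\#\zeta$ with the value of $f$ at the output of $S$. This value lies between $0$ and $f(\xi_{c^c}+\zeta)$. So the covariance is at most $C\pi((1+N)f)\le C\Cov(N,f)$, and it suffices to take $\kappa$ small.
\end{proof}

The value of $\kappa$ is now fixed.

\subsection{Compensation of the loss}
Call a family $(\Gamma_j)$ of Markov kernels \emph{good} if, for all letters $j$, all bounded increasing $F$ and all $\omega,w$,
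\begin{equation}\label{e.good}
D_w\Gamma_jF(\omega)\ge\frac\kappa2D_wS_jF(\omega)+\frac\eps8\,\cG_j(F).
\end{equation}
Let $m$ be six times the number of cells in a block. Let $\cW_j$ be the set of words of length between $1$ and $m$ all of whose letters have their second cell in $\Lambda_j$. Its cardinality is a constant.

\begin{lemma}\label{l.words}
There is $\gamma=\gamma(d,Q,I)>0$ such that every good family satisfies
\[
\sum_{u\in\cW_j}D_w\Gamma_uF(\omega)\ge\gamma\,\cL_j(F)
\]
for all $j,\omega,w$ and all bounded increasing $F$.
\end{lemma}

\begin{proof}
The constants $\gamma_i>0$ below depend only on $d$, $Q$ and $I$. Write $X\trianglerighteq Y$ when the operator $X-Y$ is attractive. If $X_i\trianglerighteq Y_i\trianglerighteq0$ for $i=1,2$, then $X_1X_2\trianglerighteq Y_1Y_2$, because the difference is $(X_1-Y_1)X_2+Y_1(X_2-Y_2)$. So \eqref{e.good} implies
\begin{equation}\label{e.prod}
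\Gamma_u\trianglerighteq(\kappa/2)^{m}S_u\trianglerighteq0\qquad(u\in\cW_j).
\end{equation}
In particular we may assume that $w$ is centred outside $\Lambda=\Lambda_j$.

For a cell $v$ of $\Lambda$, let $W_v$ be the following attractive kernel. If $v$ is empty, it empties $\Lambda$. Otherwise it keeps $\omega_v$ and resamples the rest of $\Lambda$ according to $\pi$. We realize $W_v$ by a word. Take a spanning tree of the cells of $\Lambda$ for the neighbour relation, rooted at $v$. List the other cells so that parents come before their children. Let $u$ consist of the letters (parent, child) in this order, followed by the same letters in reverse order. Given all the Poisson samples, $S_u$ is an order-preserving map. With probability at least $\gamma_1$ the samples of the first pass are all non-empty, and conditionally on this event $S_u$ acts as $W_v$. Indeed, if $v$ is empty, both passes leave $\Lambda$ empty. Otherwise the first pass occupies every cell, and every sample of the second pass is kept. Thus $S_u\trianglerighteq\gamma_1W_v$.

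For $v'\notin\{v,v''\}$ we compute
\begin{align*}
W_vF(\eta+\xi)&=F(\eta)+\1_{\xi_v\ne0}\,\pi(f|\xi_v),\\
W_vW_{v'}W_{v''}F(\eta+\xi)&=F(\eta)+\1_{\xi_v\ne0}\,\pi(\xi_{v'}\ne0)\,\pi(\1_{\xi_{v''}\ne0}f).
\end{align*}
Since $f(0)=0$, we have $\sum_{v''}\pi(\1_{\xi_{v''}\ne0}f)\ge\pi f$. Let $\Phi$ be the sum of $\Gamma_uF$ over the words of $\cW_j$ of length less than $m$. By \eqref{e.prod}, $\Phi-\gamma_2WF$ is increasing whenever $W$ is one of the kernels in the last display. Averaging over these kernels, we find that
\begin{equation}\label{e.Phi}
\xi\mapsto\Phi(\eta+\xi)-\gamma_3\sum_v\1_{\xi_v\ne0}\big(\pi f+\pi(f|\xi_v)\big)\quad\text{is increasing.}
\end{equation}

The sum in the statement is at least $D_w\Gamma_i\Phi(\omega)$ for each letter $i$ whose second cell is in $\Lambda$. Take first $i=j$. By \eqref{e.Phi}, the function $\Phi(\eta+\xi)-\gamma_3\1_{\xi\ne0}\,\pi f$ is increasing in $\xi$. So \eqref{e.good} and \eqref{e.empty} give
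\[
D_w\Gamma_j\Phi(\omega)\ge\frac\eps8\sum_{A\in\cA}\Cov\big(\1_A,\Phi(\eta+\cdot)\big)\ge\frac{\eps\gamma_3}8\,\pi(\xi=0)\sum_{A\in\cA}\pi(A)\,\pi f .
\]
Next take $i=(a,v)$, where $a$ is the cell of $w$ and $E_v\ne\emptyset$. A sample $\zeta\in E_v$ is kept by $S_i$ when $w$ is present and rejected when $w$ is absent. So \eqref{e.good} and \eqref{e.Phi} give
\begin{align*}
D_w\Gamma_i\Phi(\omega)&\ge\frac\kappa2\int_{E_v}\big(\Phi(\omega_{v^c}+\zeta)-\Phi(\omega_{v^c})\big)\,\pi_v(d\zeta)\\
&\ge\frac{\kappa\gamma_3}2\big(\pi(E_v)\,\pi f+\pi(\1_{E_v}f)\big).
\end{align*}
Averaging these boundedly many inequalities proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p.dyn}}
We first exhibit one good family, which need not preserve the CRCM. Let $\ell_*$ be the number of cells outside $\Lambda_j$ which are close to a cell of $\Lambda_j$. For $\eta=\omega_{\Lambda_j^c}$, let $\ell(\eta)$ be the number of components of $G(\eta)$ containing such a cell. Let $K^0_j$ empty $\Lambda_j$ with probability $\ell(\eta)/\ell_*$, and resample it according to $\pi$ otherwise. If $A_i\in\cA$, the edge $e_i$ merges two components of $G(\eta)\cup H_{i-1}$ which both contain such a cell. Hence $\ell(\eta)-\ell(\eta+w)\ge|\cA|$ for $w$ centred outside $\Lambda_j$, and
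\[
D_wK^0_jF(\omega)\ge|\cA|\,\pi f/\ell_*\ge\cG_j(F)/\ell_* .
\]
So $\Gamma^0_j=(S_j+K^0_j)/2$ defines a good family if $\eps\le4/\ell_*$.

Put $\lambda=1/(2m)$ and define recursively
\begin{equation}\label{e.rec}
\Gamma^{n+1}_j=(1-\lambda)M_j+\frac\lambda{|\cW_j|}\sum_{u\in\cW_j}\Gamma^n_u ,
\end{equation}
where $n$ is an index and not a power. If $(\Gamma^n_j)$ is good, Lemmas \ref{l.defect} and \ref{l.words} yield
\[
D_w\Gamma^{n+1}_jF\ge\frac\kappa2D_wS_jF+\frac\eps8\,\cG_j(F)+\Big(\frac{\lambda\gamma}{|\cW_j|}-C\eps\Big)\cL_j(F).
\]
For small $\eps$ the last coefficient is non-negative, and all the families $(\Gamma^n_j)$ are good.

If $X_1^z,X_2^z$ are attractive Markov kernels which are non-decreasing in $z$ on increasing functions, then so is their product. Indeed $X_1^zX_2^zF\le X_1^zX_2^{z'}F\le X_1^{z'}X_2^{z'}F$ for $z\le z'$. By Lemma \ref{l.defect} and induction, $\Gamma^n_jF$ is therefore non-decreasing in $z$ for increasing $F$.

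It remains to identify the limit. Start from the letter $j$. Each letter $i$, independently of the others, becomes final with probability $1-\lambda$. Otherwise it is replaced by a uniform word of $\cW_i$, whose letters are treated in the same way. The mean number of offspring is at most $\lambda m=1/2$, so generation $k$ is reached with probability at most $2^{-k}$. The procedure ends with a finite word $U_j$. Each generation moves the blocks by a bounded distance, which gives the first property. Unfolding \eqref{e.rec} gives
\[
\|\Gamma^n_jF-\mathbb E\,M_{U_j}F\|_\infty\le2^{1-n}\|F\|_\infty ,
\]
and the two other properties pass to the limit. \qed

\section{Proof of Theorem \ref{t.mono}: comparison of the Gibbs measures}\label{s.mono}
Take $q_1-1$ so small that Proposition \ref{p.dyn} applies. We run the dynamics at an intermediate activity, from $P$ and from the empty configuration. The two evolutions are ordered, and we show that they reach the same density.

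\subsection{Regular activities}
Let $V$ be a box of side $s\ge1$ and volume $|V|$. By (C), at most $Cs^{d-1}$ components of any configuration have a ball centred within $2R_1$ of $\partial V$. So $|N^V_{cc}(\eta+\xi)-N_{cc}(\xi)|\le Cs^{d-1}$. Likewise, cutting a large box into translates of $V$ changes $N_{cc}$ by at most $Cs^{d-1}$ per translate. It follows that
\[
p(z)=\lim_{s\to\infty}|V|^{-1}\log Z_V(z,\eta)
\]
exists for every $z>0$, uniformly in $\eta$. Since
\[
\mu^{z,\eta}_V(e^{t\#\xi})=e^{z(e^t-1)|V|}\,Z_V(ze^t,\eta)/Z_V(z,\eta),
\]
the function $t\mapsto e^t+p(e^t)$ is convex. Call $z$ \emph{regular} if $p$ is differentiable at $z$. All but countably many activities are regular. At a regular activity the exponential Markov inequality gives a number $\rho\ge0$ such that
\begin{equation}\label{e.lln}
\#\xi/|V|\to\rho\quad\text{in $\mu^{z,\eta}_V$-probability as $s\to\infty$, uniformly in $\eta$.}
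\end{equation}

Let $z\le\hat z\le z'$ be in $I$, with $\hat z$ regular. Let $P$ and $P'$ be CRCMs at $z$ and $z'$. We prove that $P\preceq P'$. This gives the first assertion of the theorem. The case $z=\hat z=z'$ gives the second, since local increasing functions determine a measure.

\subsection{Approximate DLR equations}
Let $\Delta_n$ be a box of $n^d$ tiles and let $\cJ_n$ be the set of letters whose second cell is in $\Delta_n$. For an integer $t\ge1$ and $y\in I$, put $N=t|\cJ_n|$ and
\[
\Pi^y=\frac1N\sum_{k=0}^{N-1}\Big(\frac1{|\cJ_n|}\sum_{j\in\cJ_n}\Gamma^y_j\Big)^k,\qquad \nu^+=P\,\Pi^{\hat z},\qquad\nu^-=\delta_0\Pi^{\hat z}.
\]
For a function $F$, let $\overline F$ be the average of its translates by the $n^d$ vectors of the grid which lie in $\Delta_n$. Gibbs kernels are now taken at activity $\hat z$.

\begin{lemma}\label{l.dlr}
For every box $V$ at least as large as a block and every bounded function $F$,
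\[
\lim_{t\to\infty}\limsup_{n\to\infty}\big|\nu^\pm(\overline{F-K_VF})\big|=0 .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the box concentric with $\Delta_n$ and three times as wide. Replace $M_{U_j}$ by the identity whenever $U_j$ has a letter whose block is not contained in $\Delta$. By Proposition \ref{p.dyn} this changes $\nu^\pm$ by at most $CN2^{-n/C}$ in total variation, which is negligible. We work with the modified kernels.

Let $\nu_0$ be $P$ or $\delta_0$, let $\nu_k$ be the law after $k$ steps, and put $\sigma=\nu_0K_\Delta$. Since $z\le\hat z$ and $|N^\Delta_{cc}|\le Cn^d$, in both cases $d\nu_0/d\sigma\le e^{Cn^d}$. So the relative entropy satisfies $\cH(\nu_0|\sigma)\le Cn^d$. By \eqref{e.M}, for large $n$ each modified kernel has the form $\frac14K_j+\frac34K'_j$, where $K_j$ and $K'_j$ are Markov kernels preserving $\sigma$. The kernel $K'_j$ does not increase $\cH(\cdot|\sigma)$, and
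\[
\cH(\nu K_j|\sigma)=\cH(\nu|\sigma)-\cH(\nu|\nu K_j).
\]
By convexity,
\[
\cH(\nu_{k+1}|\sigma)\le\cH(\nu_k|\sigma)-\frac1{4|\cJ_n|}\sum_{j\in\cJ_n}\cH(\nu_k|\nu_kK_j).
\]
Summing over $k<N$ and using Pinsker's inequality, we get for the total variation distance
\begin{equation}\label{e.pinsker}
\frac1{|\cJ_n|}\sum_{j\in\cJ_n}\|\nu^\pm-\nu^\pm K_j\|\le\frac C{\sqrt t}.
\end{equation}

Let $K$ be the product of the $K_j$ with $\Lambda_j\subseteq V$. These blocks cover $V$. So $K$ fixes $\omega_{V^c}$ and empties $V$ with probability at least some $\gamma_V>0$, whatever $\omega$ is. Also $K_VK=K_V$. By Doeblin's argument, $K^k$ is within $(1-\gamma_V)^k$ of $K_V$, uniformly in $\omega$. Hence, for every probability measure $\nu$,
\[
\|\nu-\nu K_V\|\le(1-\gamma_V)^k+k\sum_{j:\,\Lambda_j\subseteq V}\|\nu-\nu K_j\|.
\]
Average this over the translates of $V$, all but a vanishing fraction of which lie in $\Delta_n$. Use \eqref{e.pinsker}, and let $n$, $t$ and $k$ tend to infinity in this order.
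\end{proof}

\subsection{Conclusion}
Let $F$ be bounded, local and increasing, and let $u$ be a word. Outside a large box, $M_uF$ depends on $\omega$ only through finitely many cells and the connections between them. So $M_uF(\omega_{[-k,k]^d})=M_uF(\omega)$ for large $k$. Attractivity and dominated convergence then give $\Pi^{\hat z}F(0)\le\Pi^{\hat z}F(\omega)$ for every $\omega$, finite or not. In particular $\nu^-\preceq\nu^+$.

Let $g$ be local and increasing with values in $[0,1]$. By stationarity and Proposition \ref{p.dyn},
\begin{equation}\label{e.sandwich}
P(g)=P(\Pi^z\overline g)\le\nu^+(\overline g),\qquad P'(g)=P'(\Pi^{z'}\overline g)\ge\nu^-(\overline g).
\end{equation}
Let $g_V$ be the sum of the grid translates of $g$ which depend only on $\omega_V$, divided by the number of tiles of $V$. (The case of constant $g$ is trivial and is excluded.) There is $a>0$, independent of $V$, such that $D_wg_V\le a/|V|$. With $\rho$ given by \eqref{e.lln} at $\hat z$, the function
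\[
h=\min\big(a\,\#\omega_V/|V|-g_V,\ a\rho+1\big)
\]
is bounded, local and increasing. Put $r=|h+g_V-a\rho|$. This function is bounded uniformly in $V$, and \eqref{e.lln} gives $\|K_Vr\|_\infty\to0$ as $V$ grows. From $\nu^-(\overline h)\le\nu^+(\overline h)$ we deduce
\[
\nu^+(\overline{g_V})-\nu^-(\overline{g_V})\le\nu^+(\overline r)+\nu^-(\overline r).
\]
Combining this with \eqref{e.sandwich} and Lemma \ref{l.dlr}, we obtain
\[
P(g)-P'(g)\le2\|K_Vr\|_\infty+2\limsup_{n\to\infty}\|\overline{g_V}-\overline g\|_\infty .
\]
Both terms tend to $0$ as $V$ grows. Hence $P(g)\le P'(g)$. \qed

\section{Annex}\label{s.annex}
\subsection{Rerouting two chains of balls}
For balls $X=(x,R)$ and $Y=(y,R')$, write $|X|=|x|$ and $\gap(X,Y)=|x-y|-R-R'$. Call $X$ \emph{outer} if $|X|\ge2L$. An \emph{arm} is a sequence of at most $4(6L+1)^d$ balls, with radii in $[1/2,R_1]$ and $|X|\le3L$, such that
\begin{itemize}
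\item the first ball is outer and the last one satisfies $|X|\le L/2$;
\item two consecutive balls intersect, unless both are outer.
\end{itemize}
Two arms $\alpha,\beta$ are \emph{separated} if $\gap(X,Y)\ge0$ for all $X\in\alpha$ and $Y\in\beta$. A \emph{rerouting with margin $s$} is a pair of finite sequences $\alpha',\beta'$ satisfying the following conditions, as well as those obtained by exchanging $\alpha$ and $\beta$.
\begin{enumerate}
\item The sequence $\alpha'$ starts with the first ball of $\alpha$. It consists of balls of $\alpha$, called old, and of new balls. Two consecutive old balls are consecutive in $\alpha$.
\item New balls have radius $1/2$ and satisfy $0.6\le|X|\le2L$. The last ball of $\alpha'$ is new and satisfies $|X|=0.6$.
\item If $X\in\alpha'$ is new, then $\gap(X,Y)<-s$ when $Y$ is next to $X$ in $\alpha'$, and $\gap(X,Y)>s$ for all $Y\in\beta'$.
\end{enumerate}

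\begin{lemma}\label{l.geo}
If $L$ is large enough in terms of $R_1$, there is $s>0$ such that every pair of separated arms has a rerouting with margin $s$.
\end{lemma}

\begin{proof}
The pairs of separated arms of given lengths form a compact set. A rerouting with positive margin serves for all nearby pairs, with the same new balls and half the margin. It is therefore enough to find, for each pair, a rerouting with some positive margin.

\emph{Step 1: equal radii.} Stop each arm at its first ball with $|X|\le L/2$. We replace, one after the other, the balls $X$ of radius larger than $1/2$ with $L/2<|X|<3L/2$.

Let $Y$ be one of the two balls next to $X$ in its sequence. We claim that $X$ contains a ball of radius $1/2$ which meets $Y$ and is disjoint from the other sequence. If $Y$ meets the interior of $X$, choose this ball inside that interior. Otherwise $X$ and $Y$ are externally tangent at a point $p$, and we choose the ball internally tangent to $X$ at $p$. No ball of the other sequence contains $p$, for it would overlap the interior of $X$ or that of $Y$. This proves the claim.

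Slide a ball of radius $1/2$ along the segment between the two positions so obtained. It stays disjoint from the other sequence. Replace $X$ by finitely many closely spaced balls along this motion, and add at each end a ball shifted slightly towards the corresponding $Y$. The new balls satisfy the third condition with a positive margin. After all the replacements, every ball with $L/2<|X|<3L/2$ has radius $1/2$.

\emph{Step 2: choice of the tips.} A \emph{record} of a sequence is a centre whose norm is smaller than that of all earlier centres. For $t\in[L-2,L+1]$, the first centre of norm at most $t$ is a record, and its norm exceeds $t-1$. So there are two records, one in each sequence, whose norms lie in $[L-2,L+1]$ and differ by at most $1/2$. Choose such a pair $x,y$ with the smallest difference. By symmetry assume that $x$ belongs to $\alpha$, that $y$ belongs to $\beta$ and that $|x|\le|y|=:\varrho$. Stop the two sequences at $x$ and $y$. By minimality, every remaining centre other than $x$ has norm at least $\varrho$.

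\emph{Step 3: extension.} Use polar coordinates in a plane through $0$, $x$ and $y$, with $x$ at angle $0$ and $y$ at angle $\theta\in[0,\pi]$. We have $1\le|x-y|^2\le1/4+\varrho^2\theta^2$, so
\[
\theta':=\theta+0.3/\varrho\ge1.16/\varrho .
\]
We extend the sequences by closely spaced balls of radius $1/2$ centred on two curves. The curve of $\alpha$ is the segment at angle $0$ from radius $|x|-0.9$ to radius $0.6$. The curve of $\beta$ has three pieces: the segment at angle $\theta'$ from radius $\varrho-0.9$ to radius $\varrho-2$, the arc of radius $\varrho-2$ from angle $\theta'$ to angle $\pi$, and the segment at angle $\pi$ down to radius $0.6$. The curves start at distances $0.9$ from $x$ and $\sqrt{0.9}+O(1/L)<1$ from $y$.

Balls with $|X|\ge3L/2$ are far from both curves. It remains to check that each curve is at distance more than $1$ from the other curve and from the centres of the other sequence.

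Let $p$ be a centre of $\beta$, so that $|p|\ge|x|$ and $|p-x|\ge1$. For $0.9\le t<|x|$,
\[
\big|p-(1-t/|x|)x\big|^2\ge(1-t/|x|)\,|p-x|^2+t^2>1 .
\]

The point $x$ and the curve of $\alpha$ lie on the half-line at angle $0$ starting at radius $0.6$. The first two pieces of the curve of $\beta$ are at distance at least $(\varrho-2)\sin(1.16/\varrho)>1$ from this half-line. The third piece is at distance at least $1.2$ from it.

Finally let $p\ne x$ be a centre of $\alpha$, so that $|p|\ge\varrho$ and $r:=|p-y|\ge1$. Only the first piece of the curve of $\beta$ and the case $r\le4$ need attention. The points of this piece are $y-tu+0.3u'+O(1/L)$ with $t\in[0.9,2]$, where $u=y/\varrho$ and $u'$ is a unit vector orthogonal to $u$. Since $(p-y)\cdot u\ge-r^2/(2\varrho)$, their squared distance to $p$ is at least
\[
r^2-0.6\,r+t^2+0.09-O(1/L)\ge1.3-O(1/L)>1 .\qedhere
\]
\end{proof}

We fix $L\ge10R_1+10$ and $s$ as in this lemma, and we take $\delta=\min(s/4,1/100)$. Replacing two balls by other balls of the same cells changes their gap by at most $4\delta\le s$.

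\subsection{Proof of Lemma \ref{l.modif}}
Put the origin in the tile of $v$, so that $\Lambda$ contains all points of norm at most $4L$. The cells $a$ and $a'$ lie in distinct components of $G^\circ=G(\eta+\xi_{O^c})\cup H$. These components are joined when $\zeta$ is added. So each of them has a cell holding a ball with $|X|\le4R_1+2\delta\le L/2$.

Take a shortest path of $G^\circ$ from $a$ to such a cell. For each edge of the path which comes from two intersecting balls, write down these two balls, in the order of the path. End the list with a ball of the last cell satisfying $|X|\le L/2$. Then delete the balls with $|X|>3L$. Non-consecutive cells of a shortest path hold disjoint balls, and there are at most $(6L+1)^d$ disjoint balls with $|X|\le3L$. So at most $4(6L+1)^d$ balls remain. No edge of $H$ has an end in $\Lambda$. Hence the first remaining ball, and any remaining ball next to a deleted one, meets a deleted ball and is outer. We have obtained an arm $\alpha$. In the same way $a'$ gives an arm $\beta$, and the two are separated.

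Let $\alpha',\beta'$ be a rerouting with margin $s$. Let $J$ consist of the cells of its old balls, and of all cells of $\Lambda$ whose tile contains a point of norm larger than $3L$. Let $J'$ consist of the cells of the new balls which are not already in $J$. Neither set contains $v$, and $J$ contains no cell of $O$.

Let $\xi'$ be as in the statement and consider $G(\eta+\xi')\cup H$. The portions of the two paths carried by deleted balls are still present. By the choice of $\delta$, the cell $a$ is connected to the cell of the last ball of $\alpha'$, and $a'$ to that of the last ball of $\beta'$. Every ball in $v$ meets every ball in these two cells, because $0.6+2\delta<1$. So $\xi'\in A$ if $\xi'_v\ne0$.

Suppose now that $\xi'_v=0$. The cell of a new ball of $\alpha'$ is then adjacent only to cells of balls of $\alpha'$. Indeed the cells of $\beta'$ are excluded by the margin, and all other occupied cells are too far away. The same holds for $\beta'$. All the remaining edges are edges of $G^\circ$, in which the old balls of $\alpha'$ lie in the component of $a$ and those of $\beta'$ in the component of $a'$. Hence $a$ and $a'$ are not connected, and $\xi'\notin A$. \qed

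\end{document}
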